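\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,tikz}

\keywords{Interval Markov decision processes, robust Markov decision processes, simple stochastic games}

\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Ass}{\mathsf{Asg}}
\newcommand{\Exit}{\mathsf{Exit}}
\newcommand{\last}{\mathit{last}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\fail}{\mathit{fail}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sel}{\mathcal{H}}
\newcommand{\bud}{\mathfrak{b}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Competitive IMDPs and Simple Stochastic Games]{Interval Markov Decision Processes with Competitive Nondeterminism are Polynomially Equivalent to Simple Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interval Markov decision processes generalise Markov decision processes by specifying transition probabilities only up to intervals.
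When the probabilities are chosen by an adversary, such a process can be viewed as a turn-based stochastic game,
but the known translations enumerate the vertices of a polytope and have exponential size.
In this paper, we show that the blow-up can be avoided:
the distributions allowed by $n$ intervals with common denominator $N$ are exactly the exit distributions of an acyclic Markov decision process with $O(n^2 \log 2N)$ states.
It follows that solving interval Markov decision processes with reachability, parity, discounted or mean-payoff objectives is polynomial-time equivalent to solving simple stochastic games.
Together with a recent algorithm for the latter, this gives a deterministic quasi-polynomial time bound.
The results extend to $L_1$ balls and to Wasserstein balls with small integer costs,
whereas we prove that general polytopes admit no such replacement of polynomial size.
Our construction cuts the intervals into dyadic pieces, each of which is resolved by a choice between its two endpoints.
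\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The transition probabilities of a stochastic model are often estimated from data, or obtained by abstracting a larger system, and are therefore known only approximately.
A common response is to describe each probability by an interval.
This gives \emph{interval Markov chains}~\cite{JL91} and, if the model also has controllable actions, \emph{interval Markov decision processes} (IMDPs)~\cite{GLD00}.
The latter are a basic instance of \emph{robust Markov decision processes}~\cite{Iye05,NE05}, in which each action is associated with a set of distributions.
An IMDP has two sources of nondeterminism: a \emph{scheduler} chooses an action, after which \emph{nature} chooses a distribution that respects the intervals of that action.
If the two cooperate, optimal reachability probabilities can be computed in polynomial time~\cite{CHK13,PLSS13}.
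For the synthesis of controllers, however, the relevant case is that in which they \emph{compete}, because a controller must perform well whatever the true probabilities are.

\begin{figure}[t]
\centering
\begin{tikzpicture}[->,>=stealth,font=\scriptsize,st/.style={draw,rounded corners,inner sep=3pt}]
\node[st] (a) at (0,2.6) {$(1,4)$};
\node[st] (b) at (2.4,2.6) {$(2,4)$};
\node[st] (c) at (2.4,1.3) {$(2,2)$};
\node[st] (d) at (4.8,1.3) {$(3,2)$};
\node[st] (e) at (7.2,1.3) {$(4,2)$};
\node[st] (f) at (7.2,0) {$(4,1)$};
\node[st] (g) at (9.6,0) {$(5,1)$};
\node (x) at (2.4,0.3) {$q_2$};
\node (y) at (7.2,-1) {$q_2$};
\node (z) at (9.6,-1) {$q_3$};
\draw (-1,2.6) -- (a);
\path[dashed] (a) edge (b) (c) edge (d) (d) edge (e) (f) edge (g);
\path (a) edge node[below left] {$q_1:\frac12$} (c)
      (b) edge node[above right] {$q_2:\frac12$} (d)
      (d) edge node[below left] {$q_1:\frac12$} (f)
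      (e) edge node[above right] {$q_2:\frac12$} (g)
      (c) edge (x) (f) edge (y) (g) edge (z);
\end{tikzpicture}
\caption{A selector for the intervals $[0,\frac34]$, $[0,\frac34]$ and $[0,\frac14]$ of $q_1$, $q_2$ and $q_3$.
Each arrow is an action. An arrow labelled $q:p$ exits to $q$ with probability $p$ and is followed otherwise.
Unlabelled arrows are followed with probability $1$.}
\label{fig:selector}
\end{figure}

Previous work has related these models to classical ones by letting nature choose a \emph{vertex} of the polytope of admissible distributions.
This turns an interval Markov chain into a Markov decision process~\cite{SVA06,CSH08,HM18}, and a competitive model into a turn-based stochastic game~\cite{CGK24}.
The number of vertices is exponential in general: for even $n$, the $n$ intervals $[0,\frac{2}{n}]$ give $\binom{n}{n/2}$ of them.
The blow-up is noted in~\cite[Remark~14]{HHH17} and in~\cite{MWW25} as a reason for working on the IMDP directly.
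Direct algorithms run in polynomial time when the discount factor is fixed, and for $L_\infty$ uncertainty even in strongly polynomial time~\cite{ACG26},
but these bounds do not cover discount factors given in binary, or undiscounted objectives.
To our knowledge, it has remained open whether competitive IMDPs reduce to stochastic games in polynomial time, or form a harder class of problems.
The question has gained in importance now that a deterministic quasi-polynomial algorithm has been given for explicitly presented stochastic games~\cite{Ope26}:
applied to the game of vertices, that algorithm does not give even a subexponential bound.

In this paper, we answer the question.
We replace each choice of nature by a \emph{selector}, which is an acyclic Markov decision process whose exit distributions are \emph{exactly} the admissible distributions.
Figure~\ref{fig:selector} gives an example.
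If nature takes the solid arrows from $(1,4)$, $(3,2)$ and $(5,1)$, and the dashed arrows from $(2,2)$ and $(4,1)$, then it obtains the distribution $(\frac34,0,\frac14)$.
We show that a selector of polynomial size always exists and can be constructed in polynomial time.
Consequently, for reachability, parity, discounted and mean-payoff objectives, solving IMDPs is polynomial-time equivalent to solving Condon's simple stochastic games~\cite{Con92}.
The equivalence holds even if all non-singleton intervals are equal to one fixed, arbitrarily narrow, interval around $\frac12$.
By~\cite{Ope26}, all of these problems can then be solved in time $2^{O(\log^2 L)}$ on inputs of length $L$.
The results apply to a wider class of uncertainty sets, which includes $L_1$ balls, their intersections with intervals, and Wasserstein balls with costs written in unary.
We also show that some restriction of this kind is necessary: the polytope of doubly stochastic matrices cannot be represented by any stochastic game of polynomial size.

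The construction resembles an idea used by Sproston~\cite{Spr21} for one-clock probabilistic timed automata.
There, a clock value on which probabilities depend affinely is replaced by a lottery between the two endpoints of an interval,
and correctness is shown by averaging the choices made after histories that have the same abstraction.
That replacement needs the choices made in different intervals to be independent.
Ours are not, because they must sum to $1$.
If we visit the intervals one by one and choose an endpoint of each, then we must remember how much probability remains to be assigned, and this quantity can take exponentially many values.
We therefore choose endpoints of \emph{pieces} of the intervals, whose lengths are powers of two in a suitable unit,
and we visit the pieces of all of the intervals together, in order of decreasing length.
The remaining probability is then determined by a carry that takes $O(n)$ values.
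Splitting numbers into powers of two in order to keep a carry small is a known device.
It is used for decision diagrams of pseudo-Boolean constraints in~\cite{ANO12}, and related ideas appear in~\cite{LH90,BW06}.
The use of dynamic programs to describe polytopes goes back at least to~\cite{MRC90}.
The point here is that such a diagram can be run as a stochastic process that generates precisely the required distributions.
Correspondences between robust models and games that preserve the distribution of paths are also studied in~\cite{LRZK26}; our contribution concerns the size of the game.

We fix our terminology in Section~\ref{sec:models} and construct selectors in Section~\ref{sec:selectors}.
Section~\ref{sec:translation} contains the translations between IMDPs and games, and Section~\ref{sec:lower} the lower bound for general polytopes.

\section{Interval Markov Decision Processes and Stochastic Games}\label{sec:models}
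In this section, we introduce the two formalisms that we will relate, and state the results on stochastic games that we will use.

\subsection{Preliminaries.}
For a finite set $Q$, let $\Dist(Q)$ be the set of probability distributions on $Q$.
Given $w \in \mathbb{R}^Q$ and $Z \subseteq Q$, we write $w(Z)$ for $\sum_{q \in Z} w(q)$.
Unless stated otherwise, numbers in the input are rational and are written in binary.
Logarithms have base $2$.

An \emph{interval distribution} over $Q$ associates with each $q \in Q$ an interval $[l(q),u(q)] \subseteq [0,1]$, in such a way that $l(Q) \leq 1 \leq u(Q)$.
Its \emph{assignments} are the distributions $\alpha \in \Dist(Q)$ with $l \leq \alpha \leq u$.

\subsection{Interval Markov Decision Processes.}
A \emph{robust Markov decision process} (RMDP) $\M = (S,A,U)$ has a finite set $S$ of states,
a finite non-empty set $A(s)$ of actions for each $s \in S$,
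and a non-empty convex \emph{uncertainty set} $U(s,a) \subseteq \Dist(S)$ for each $a \in A(s)$.
It is an IMDP if each $U(s,a)$ is given as the set of assignments of an interval distribution.

A path is a sequence $s_0 a_0 s_1 a_1 \cdots$ with $a_i \in A(s_i)$, and a finite path $h$ ends in a state $\last(h)$.
A \emph{scheduler} $\sigma$ maps each finite path $h$ to a distribution on $A(\last(h))$.
A \emph{nature} $\nu$ maps each finite path $h$ and action $a \in A(\last(h))$ to an element of $U(\last(h),a)$.
A scheduler is \emph{positional} if it chooses a single action that depends only on $\last(h)$,
and a nature is \emph{static} if $\nu(h,a)$ depends only on $\last(h)$ and $a$.
From a state $s$, the pair $(\sigma,\nu)$ induces a probability measure $\Pr^{\sigma,\nu}_s$ on infinite paths,
under which $h$ is extended to $haq$ with probability $\sigma(h)(a) \cdot \nu(h,a)(q)$.
The corresponding expectation is $\E^{\sigma,\nu}_s$.

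We consider four kinds of \emph{objective}, each of which is a bounded function $f$ of infinite paths:
\begin{description}
\item[Reachability] $f$ is $1$ if the path visits a given set of states, and is $0$ otherwise;
\item[Parity] states have priorities in $\mathbb{N}$, and $f$ is $1$ if the greatest priority seen infinitely often is even, and is $0$ otherwise;
\item[Mean payoff] $f = \liminf_{k \to \infty} \frac{1}{k} \sum_{i<k} r(s_i,a_i)$ for a given reward function $r$;
\item[Discounted payoff] $f = \sum_{i \geq 0} \gamma^i r(s_i,a_i)$, where $r$ and $\gamma \in [0,1)$ are part of the input.
\end{description}
The \emph{value} of $s$ is $\Val_\M(s) = \sup_\sigma \inf_\nu \E^{\sigma,\nu}_s[f]$.
To \emph{solve} $\M$ is to compute the values, together with a positional scheduler $\sigma^*$ and a static nature $\nu^*$ such that
\begin{equation}\label{eq:saddle}
\E^{\sigma,\nu^*}_s[f] \;\leq\; \Val_\M(s) \;\leq\; \E^{\sigma^*,\nu}_s[f]
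\qquad \mbox{for all } s, \sigma \mbox{ and } \nu .
\end{equation}
For the models considered in this paper, the existence of $\sigma^*$ and $\nu^*$ will follow from Proposition~\ref{prop:game}.

Discounted payoff reduces to reachability in the usual way.
After an affine change of the rewards, we can assume that $0 \leq r \leq 1$.
Add absorbing states $\goal$ and $\fail$, and a state $(s,a)$ for each $a \in A(s)$.
Let action $a$ lead from $s$ to $(s,a)$, $\goal$ and $\fail$ with probabilities $\gamma$, $(1-\gamma)r(s,a)$ and $(1-\gamma)(1-r(s,a))$, respectively,
and give $(s,a)$ a single action with uncertainty set $U(s,a)$.
The schedulers and natures of the two models correspond, and the probability of reaching $\goal$ is $1-\gamma$ times the expected discounted payoff.

Open and half-open intervals, as in~\cite{CK15,Spr21}, can be closed without changing values.
Indeed, given a nature for the closed model, mix its choice at step $i$ with a fixed assignment of the original intervals, giving the latter weight $\varepsilon 2^{-i-1}$.
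The result is a nature for the original model, and the measure on paths changes by at most $\varepsilon$ in total variation.

\subsection{Stochastic Games.}
A (turn-based) \emph{stochastic game} $\G$ has a finite set of states, each owned by Player~1 or Player~2.
Each state has a finite non-empty set of actions, and each action has a single distribution on successor states.
A \emph{Markov decision process} (MDP) is a game in which one player owns all of the states.
Strategies $\pi$ of Player~1 and $\tau$ of Player~2 are defined in the same way as schedulers, and the objectives are as above.
Player~1 maximises, and values are denoted by $\Val_\G$.

A \emph{simple stochastic game} (SSG) has two absorbing states $\goal$ and $\fail$, and the objective of reaching $\goal$.
Each of its other states has either two actions with one successor each, or one action that chooses between two successors by a fair coin.
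We require SSGs to be \emph{stopping}: under all strategies, an absorbing state is reached with probability $1$.
We will use the following known facts.
\begin{description}
\item[(F1)]
In a stochastic game with a reachability, parity or mean-payoff objective, both players have positional strategies that are optimal from all states~\cite{Con92,CJH04,LL69,Bie87}.
\item[(F2)]
Computing the values of such a game, and optimal positional strategies, is polynomial-time Turing reducible to computing the values of SSGs~\cite{Con92,AM09}.
\item[(F3)]
The values of an SSG with $n$ states are fractions with denominator at most $4^n$~\cite{Con92}.
\end{description}

\section{Budgeted Distributions and Their Selectors}\label{sec:selectors}
In this section, we show how a single choice of nature can be simulated by a small MDP\@.
It costs little to do this for a generalisation of interval distributions, which we present first.

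\subsection{Budgeted Distributions.}
A \emph{budgeted distribution} $\bud$ of dimension $d \geq 0$ over $Q$ comprises:
\begin{itemize}
\item
a finite set of \emph{sources}, where source $i$ has a \emph{mass} $m_i \in \mathbb{Q}_{\geq 0}$ and a finite non-empty set $O_i$ of \emph{options}
(the sets $O_i$ are disjoint, and their union is denoted by $O$);
\item
for each option $o$, a \emph{target} $t(o) \in Q \cup \{\bot\}$ and \emph{costs} $c_1(o),\ldots,c_d(o) \in \mathbb{Z}$, written in unary;
\item
\emph{budgets} $b_1,\ldots,b_d \in \mathbb{Q}$.
\end{itemize}
Masses and budgets are written in binary.
Intuitively, each source divides its mass among its options, and mass given to an option with target $\bot$ is discarded.
Let $c_0(o) = 0$ if $t(o) = \bot$ and $c_0(o) = 1$ otherwise, and let $b_0 = 1$.
We write $c(o) = (c_0(o),\ldots,c_d(o))$ and $b = (b_0,\ldots,b_d)$.
An \emph{allocation} is a vector $x \in \mathbb{R}_{\geq 0}^O$ such that
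\[
\sum_{o \in O_i} x_o = m_i \mbox{ for each source } i ,
\qquad \mbox{and} \qquad
\sum_{o \in O} x_o \, c(o) = b .
\]
The allocations form a polytope, which we assume to be non-empty.
Each allocation $x$ gives the distribution $\alpha_x \in \Dist(Q)$ with $\alpha_x(q) = \sum_{o : t(o) = q} x_o$.
Let $\Ass(\bud)$ be the set of these distributions.

\begin{exa}\label{ex:budgeted}
An interval distribution is a budgeted distribution of dimension $0$.
For each $q$, take a source of mass $l(q)$ with one option, of target $q$,
and a source of mass $u(q)-l(q)$ with two options, of targets $q$ and $\bot$.

Next, let $\mu \in \Dist(Q)$ and $D : Q \times Q \to \mathbb{N}$.
The Wasserstein ball of radius $\rho$ is the set of distributions to which $\mu$ can be transported at total $D$-cost at most $\rho$.
It has dimension $1$ and budget $\rho$.
For each $q$, take a source of mass $\mu(q)$ that has, for each $q'$, an option of target $q'$ and cost $D(q,q')$.
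To turn the equality constraint into an inequality, add a slack source of mass $\rho$ with two options of target $\bot$ and costs $0$ and $1$.
If $D(q,q) = 0$ and $D(q,q') = 2$ for $q \neq q'$, then we obtain the $L_1$ ball around $\mu$.

The intersection of this $L_1$ ball with intervals such that $l \leq \mu \leq u$ also has dimension $1$.
In the description of the intervals, split the second source of $q$ into sources of masses $\mu(q)-l(q)$ and $u(q)-\mu(q)$.
Give cost $2$ to the option of target $q$ of the latter and cost $0$ to the other options, and add the slack source.
The cheapest way of obtaining an assignment $\alpha$ then costs $2\sum_q \max(0,\alpha(q)-\mu(q)) = \|\alpha-\mu\|_1$.
\end{exa}

A \emph{selector} over $Q$ is a finite MDP $\Sel$ with an initial state, in which the elements of $Q$ are absorbing states, called \emph{exits}, and which has no other cycles.
Each strategy for $\Sel$ determines a distribution on the exits.
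Let $\Exit(\Sel)$ be the set of distributions obtained from all (randomised, history-dependent) strategies.
By induction on the depth of $\Sel$, this set is the convex hull of the distributions obtained from deterministic strategies.

\begin{prop}\label{prop:selector}
Fix $d$.
Given a budgeted distribution $\bud$ of dimension $d$, we can construct in polynomial time a selector $\Sel$ such that $\Exit(\Sel) = \Ass(\bud)$.
For an interval distribution over $n$ states whose endpoints have common denominator $N$, the selector has $O(n^2 \log 2N)$ states.
\end{prop}

\noindent
The proof has three steps.
We first divide the masses into indivisible \emph{coins} without losing any vertex (Lemmata~\ref{lem:integral} and~\ref{lem:coins}).
We then show that little needs to be remembered if the coins are spent from the largest to the smallest (Lemma~\ref{lem:nodes}).
Finally, we turn the spending of a coin into a probabilistic transition (Lemma~\ref{lem:exit}).
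Throughout, $R = |O|$, and $C \geq 1$ is the greatest absolute value of an entry of a vector $c(o)$.

\subsection{Division into Coins.}
\begin{lem}\label{lem:integral}
For fixed $d$, we can compute in polynomial time an integer $N \geq 1$ such that $Nb$, all $Nm_i$, and $Nx$ for all vertices $x$ of the polytope of allocations, are integral.
If $d = 0$, then any common denominator of the masses can be used as $N$.
\end{lem}
\begin{proof}
Let $N_0$ be a common denominator of the masses and budgets, and let $x$ be a vertex.
For each source $i$ with $m_i > 0$, choose $o_i \in O_i$ such that $x_{o_i} > 0$.
Let $F$ be the set of the remaining options $o$ with $x_o > 0$, and let $e(o) = c(o) - c(o_i)$ for $o \in F \cap O_i$.
Substituting $x_{o_i} = m_i - \sum_{o \in F \cap O_i} x_o$ gives
\[
\sum_{o \in F} x_o \, e(o) \;=\; b - \sum_{i : m_i > 0} m_i \, c(o_i) \;\in\; \tfrac{1}{N_0}\,\mathbb{Z}^{d+1} .
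\]
The vectors $e(o)$ are linearly independent.
Otherwise, we could perturb $(x_o)_{o \in F}$ in two opposite directions along a linear dependence, adjust the $x_{o_i}$ accordingly, and obtain two distinct allocations with midpoint $x$.
Hence $|F| \leq d+1$, and some $|F|$ of the equations form a non-singular square system.
Its coefficients are integers of absolute value at most $2C$, so its determinant has absolute value at most $H = (d+1)!\,(2C)^{d+1}$.
By Cramer's rule, $N = N_0 \cdot H!$ has the required property.
As $C$ is written in unary, $N$ has polynomially many bits.
If $d = 0$, then the system is empty or has the single coefficient $\pm 1$, and $N_0$ suffices.
\end{proof}

The binary expansion of a mass does not allow all of its integer divisions: for example, the single coin $4$ cannot be divided as $1+3$.
The next lemma provides enough small change.

\begin{lem}\label{lem:coins}
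Given integers $M \geq 0$ and $k \geq 1$, we can compute, in time polynomial in $k$ and the length of $M$, a multiset $\Gamma(M,k)$ of powers of two such that:
\begin{enumerate}
\item its sum is $M$, and it contains each power at most $k$ times;
\item for all $y_1,\ldots,y_k \in \mathbb{N}$ with sum $M$, it can be divided into $k$ parts with sums $y_1,\ldots,y_k$.
\end{enumerate}
\end{lem}
\begin{proof}
We proceed by induction on $M$.
If $M \leq k$, take $M$ copies of $1$.
Otherwise, let $g$ be the element of $\{k-1,k\}$ that has the same parity as $M$,
and take $g$ copies of $1$ together with the doubles of the elements of $\Gamma(\frac{M-g}{2},k)$.
The recursion has depth at most $1 + \log M$, and (1) is immediate.

For (2), let $p$ be the number of odd numbers among the demands $y_1,\ldots,y_k$.
Then $p \leq k$, and $p$ has the same parity as $g$, so $p \leq g$.
Give one copy of $1$ to each part with an odd demand.
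The remaining demands are even, and their sum is $M - p \geq g - p$.
We can therefore hand out the other $g-p$ copies of $1$ in pairs, each pair going to a part whose remaining demand is positive.
The demands that are left are even and have sum $M-g$.
Halve them and apply the induction hypothesis.
\end{proof}

Let $N$ be as in Lemma~\ref{lem:integral}.
The \emph{coins} of source $i$ are the elements of $\Gamma(Nm_i,|O_i|)$.
List the coins of all of the sources as $\kappa_1 \geq \kappa_2 \geq \cdots \geq \kappa_J$, and let $i(j)$ be the source of the $j$-th coin.
Each power of two occurs at most $R$ times in the list, and hence $J \leq R\,(1 + \log \max_i Nm_i)$.
A \emph{selection} is a sequence $o_1 \cdots o_J$ such that
\[
o_j \in O_{i(j)} \mbox{ for all } j ,
\qquad \mbox{and} \qquad
\sum_{j=1}^J \kappa_j \, c(o_j) = Nb .
\]
In the case of intervals, each coin is a piece of an interval, and a selection takes either all of the piece or none of it.
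A selection defines the allocation $x$ with $x_o = \frac{1}{N}\sum_{j : o_j = o} \kappa_j$.
Conversely, by Lemmata~\ref{lem:integral} and~\ref{lem:coins}, every vertex of the polytope of allocations is defined by some selection.
As $x \mapsto \alpha_x$ is linear, we conclude that
\begin{equation}\label{eq:hull}
\Ass(\bud) = \mathrm{conv}\,\{ \alpha_x \mid x \mbox{ is defined by a selection} \} .
\end{equation}

\subsection{Selector Construction.}
Consider the infinite graph on pairs $(j,z)$, where $1 \leq j \leq J+1$ and $z \in \mathbb{Z}^{d+1}$,
that has an edge labelled $o$ from $(j,z)$ to $(j+1, z - \kappa_j c(o))$ for each $j \leq J$ and $o \in O_{i(j)}$.
The selections are precisely the labels of the paths from $(1,Nb)$ to $(J+1,0)$.
A \emph{node} is a pair that lies on such a path.
The first coordinate $z_0$ of a node $(j,z)$ is non-negative; it is the mass that remains to be assigned, in units of $\frac{1}{N}$.

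\begin{lem}\label{lem:nodes}
For each $j \leq J$, there are at most $(4RC)^{d+1}$ nodes of the form $(j,z)$.
For fixed $d$, the nodes can be computed in polynomial time.
\end{lem}
\begin{proof}
Let $(j,z)$ lie on the path of the selection $o_1 \cdots o_J$. Then
\[
z \;=\; Nb - \sum_{j' < j} \kappa_{j'}\, c(o_{j'}) \;=\; \sum_{j' \geq j} \kappa_{j'}\, c(o_{j'}) .
\]
The coins that precede $\kappa_j$ are multiples of $\kappa_j$, so the first expression shows that $z \equiv Nb \pmod{\kappa_j}$ in each coordinate.
The coins from $\kappa_j$ onwards have sum at most $R\,(\kappa_j + \frac{\kappa_j}{2} + \cdots + 1) < 2R\kappa_j$,
so the second expression shows that each coordinate of $z$ has absolute value less than $2RC\kappa_j$.
These two conditions leave at most $4RC$ possibilities for each coordinate.
To compute the nodes, list the pairs that satisfy the two conditions, add $(J+1,0)$,
and search the resulting finite graph forwards from $(1,Nb)$ and backwards from $(J+1,0)$.
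\end{proof}

We can now define the selector $\Sel$.
Apart from the exits, its states are the nodes $(j,z)$ with $z_0 > 0$, and its initial state is $(1,Nb)$.
We say that $(j,z)$ belongs to \emph{layer} $j$.
The actions of $(j,z)$ are the options $o \in O_{i(j)}$ for which $(j+1,z')$ is a node, where $z' = z - \kappa_j c(o)$.
There is at least one such option, by the definition of nodes.
The distribution of action $o$ is as follows:
\begin{itemize}
\item
if $t(o) = \bot$, then $z_0' = z_0$, and the successor is $(j+1,z')$ with probability $1$;
\item
otherwise $z_0' = z_0 - \kappa_j$, and the successor is the exit $t(o)$ with probability $\kappa_j/z_0$, and is $(j+1,z')$ with probability $z_0'/z_0$.
\end{itemize}
Note that a node with $z_0' = 0$ is never entered.

\begin{exa}
For the intervals of Figure~\ref{fig:selector} we have $N = 4$.
The coins of $q_1$ and of $q_2$ are $\Gamma(3,2) = \{2,1\}$, and $q_3$ has the single coin $1$.
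The list of coins is $2,2,1,1,1$, belonging to $q_1,q_2,q_1,q_2,q_3$.
Solid arrows take a coin and dashed arrows discard it.
There is no dashed arrow from $(2,4)$, because the last three coins could not make up a remaining mass of $4$.
\end{exa}

\subsection{Correctness of the selector construction.}
\begin{lem}\label{lem:exit}
$\Exit(\Sel) = \Ass(\bud)$.
\end{lem}
\begin{proof}
Let $o_1 \cdots o_J$ be a selection, with nodes $(j,z^j)$ and allocation $x$, and consider the strategy that plays $o_j$ in layer $j$.
It starts in $(1,z^1)$, where $z^1_0 = N$, and passes from $(j,z^j)$ to $(j+1,z^{j+1})$ with probability $z^{j+1}_0/z^j_0$.
Hence it visits $(j,z^j)$ with probability $z^j_0/N$.
If $t(o_j) \neq \bot$, it therefore exits from layer $j$ to $t(o_j)$ with probability
\[
\frac{z^j_0}{N} \cdot \frac{\kappa_j}{z^j_0} \;=\; \frac{\kappa_j}{N} .
\]
Summing over $j$ shows that its exit distribution is $\alpha_x$.

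Conversely, consider a deterministic strategy.
Each action has at most one successor that is not an exit, so the actions that the strategy plays label a single path from $(1,Nb)$ to a node with $z_0 = 0$.
This path can be extended to $(J+1,0)$, and the strategy behaves as the one obtained above from the resulting selection.
Thus the exit distributions of deterministic strategies are exactly the distributions given by selections.
Taking convex hulls and using~\eqref{eq:hull} completes the proof.
\end{proof}

Proposition~\ref{prop:selector} follows from Lemmata~\ref{lem:integral}--\ref{lem:exit}.
For an interval distribution over $n$ states we have $d = 0$, $C = 1$, $R = 3n$ and $m_i \leq 1$,
so there are at most $3n \log 2N$ layers, each with at most $12n$ states.

Although we will not need it for our complexity results, we note that the dependence of the number of states on $N$ is not inherent.

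\begin{prop}\label{prop:uniform}
For every interval distribution over $n \geq 2$ states, whatever its endpoints, there exists a selector with $O(n^4 \log n)$ states whose exit distributions are exactly its assignments.
\end{prop}
\begin{proof}
Let $K(w,B) = \{ y \in \mathbb{R}^Q \mid 0 \leq y \leq w \mbox{ and } y(Q) = B \}$.
The set of assignments is $l + K(w,B)$, where $w = u-l$ and $B = 1 - l(Q)$.
Let $\mathcal{C}$ be the cone of non-negative pairs $(w',B')$ such that, for all $Z \subseteq Q$,
we have $w'(Z) \leq B'$ if $w(Z) \leq B$, and $w'(Z) \geq B'$ if $w(Z) \geq B$.
Take $v \in \mathbb{R}^Q$, order $Q$ so that $v(q_1) \leq \cdots \leq v(q_n)$, and let $Z_i = \{q_1,\ldots,q_i\}$.
For $(w',B') \in \mathcal{C}$, the set $K(w',B')$ is non-empty, and filling the coordinates greedily gives
\[
\min_{y \in K(w',B')} v \cdot y \;=\; \sum_{i=1}^n v(q_i) \Big( \min\big(B',w'(Z_i)\big) - \min\big(B',w'(Z_{i-1})\big) \Big) .
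\]
By the definition of $\mathcal{C}$, this expression is linear in $(w',B')$ on $\mathcal{C}$.
A polytope is determined by these minima, so $K$ maps non-negative combinations of elements of $\mathcal{C}$ to the corresponding Minkowski sums.

The cone $\mathcal{C}$ is pointed and is defined by inequalities with coefficients in $\{-1,0,1\}$.
By Cramer's rule, it is generated by integer vectors with entries at most $n!$.
By Carath\'eodory's theorem, $(w,B) = \sum_k \lambda_k (w^k,B^k)$ for at most $n+1$ such vectors and some $\lambda_k \geq 0$.
Hence $K(w,B) = \sum_k \lambda_k K(w^k,B^k)$, where terms with $B^k = 0$ can be dropped.
The required selector begins with a single action.
This action exits to each $q$ with probability $l(q)$, and enters, with probability $\lambda_k B^k$, a selector for the intervals $[0,\min(1,w^k(q)/B^k)]$.
By Proposition~\ref{prop:selector}, each of the latter selectors has $O(n^3 \log n)$ states.
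\end{proof}

\section{Translation from IMDPs to Stochastic Games}\label{sec:translation}
In this section, we fix $d$ and consider an RMDP $\M = (S,A,U)$ whose uncertainty sets are given by budgeted distributions of dimension at most $d$.
IMDPs are the main example.
We first insert selectors into $\M$ to obtain a game $\G[\M]$,
and show that the choices made in each model can be mimicked in the other (Lemmata~\ref{lem:togame} and~\ref{lem:fromgame}).
We then give a reduction in the opposite direction (Lemma~\ref{lem:hard}).

\subsection{Game Construction.}
For each $s \in S$ and $a \in A(s)$, let $\Sel_{s,a}$ be the selector for $U(s,a)$ given by Proposition~\ref{prop:selector}.
Let $\ell - 1$ be the greatest number of layers of any of these selectors.
In $\G[\M]$, Player~1 owns the states of $S$, and Player~2 owns all other states.
The latter are the non-exit states of disjoint copies of the selectors, and \emph{waiting states} $\langle q,j \rangle$ for $q \in S$ and $2 \leq j < \ell$.
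Writing $\langle q,\ell \rangle$ for $q$, the transitions are as follows:
\begin{itemize}
\item
action $a \in A(s)$ leads from $s$ to the initial state of $\Sel_{s,a}$;
\item
the selectors keep their actions, except that a transition from layer $j$ to the exit $q$ is redirected to $\langle q,j+1 \rangle$;
\item
the only action of $\langle q,j \rangle$, for $j < \ell$, leads to $\langle q,j+1 \rangle$.
\end{itemize}
The game can be constructed in polynomial time.
A path that starts in $S$ consists of \emph{rounds} of exactly $\ell$ steps, each of which leads from $S$ to $S$.
Its \emph{projection} is the path of $\M$ obtained by keeping only the states and actions of Player~1.

A reachability objective is transferred to $\G[\M]$ unchanged.
For a parity objective, the new states have priority $0$.
For a mean-payoff objective, action $a$ of $s$ has reward $\ell \cdot r(s,a)$, and the actions of Player~2 have reward $0$.
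In all three cases, a path of $\G[\M]$ has the same payoff as its projection.

\subsection{Correctness of the game construction.}
A scheduler $\sigma$ gives a strategy $\hat\sigma$ of Player~1, which applies $\sigma$ to the projection of the current path.
A positional strategy $\tau$ of Player~2 gives a static nature $\nu_\tau$, which chooses for $(s,a)$ the exit distribution of $\Sel_{s,a}$ under $\tau$.

\begin{prop}\label{prop:game}
For reachability, parity and mean-payoff objectives, $\Val_\M(s) = \Val_{\G[\M]}(s)$ for all $s \in S$.
If $\pi^*$ and $\tau^*$ are optimal positional strategies of $\G[\M]$, then $\sigma^* = \pi^*$ and $\nu^* = \nu_{\tau^*}$ satisfy~\eqref{eq:saddle}.
\end{prop}

\noindent
We derive the proposition from two lemmata, neither of which depends on the objective.

\begin{lem}\label{lem:togame}
For each scheduler $\sigma$ and nature $\nu$, there is a strategy $\tau$ of Player~2 such that, for all $s \in S$, the projection of $\Pr^{\hat\sigma,\tau}_s$ is $\Pr^{\sigma,\nu}_s$.
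\end{lem}
\begin{proof}
Consider a round that starts with action $a$ after a path with projection $h$.
By Proposition~\ref{prop:selector}, some strategy for $\Sel_{\last(h),a}$ has exit distribution $\nu(h,a)$.
Let $\tau$ follow this strategy during the round.
Then, after any path that has projection $h$ and ends in $S$, the next round extends the projection to $haq$ with probability $\sigma(h)(a) \cdot \nu(h,a)(q)$.
By induction on the number of rounds, the two measures agree on all cylinders.
\end{proof}

In the other direction, the players may base their choices on moves made inside the selectors, which are not recorded in the paths of $\M$.
As in~\cite{Spr21}, we remove this dependence by taking weighted averages.

\begin{lem}\label{lem:fromgame}
For each $s \in S$ and all strategies $\pi$ and $\tau$, there are a scheduler $\sigma$ and a nature $\nu$ such that the projection of $\Pr^{\pi,\tau}_s$ is $\Pr^{\sigma,\nu}_s$.
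If $\pi = \hat\sigma'$ for a scheduler $\sigma'$ and $\tau$ is positional, then we can take $\sigma = \sigma'$ and $\nu = \nu_\tau$.
\end{lem}
\begin{proof}
For a finite path $h$ of $\M$, let $\Lambda(h)$ be the set of finite paths of $\G[\M]$ that start in $s$, end in $S$ and have projection $h$.
Let $p(\xi)$ be the probability of $\xi \in \Lambda(h)$ under $\pi$ and $\tau$.
Let $\alpha_{\xi,a}$ be the distribution of the state in which the next round ends, if that round starts with $a$ after $\xi$ and Player~2 follows $\tau$.
By Proposition~\ref{prop:selector}, $\alpha_{\xi,a} \in U(\last(h),a)$.
Define
\begin{align*}
W(h) &= \sum_{\xi \in \Lambda(h)} p(\xi) ,
&
W(h,a) &= \sum_{\xi \in \Lambda(h)} p(\xi)\,\pi(\xi)(a) ,
\\
\sigma(h)(a) &= \frac{W(h,a)}{W(h)} ,
&
\nu(h,a) &= \sum_{\xi \in \Lambda(h)} \frac{p(\xi)\,\pi(\xi)(a)}{W(h,a)}\;\alpha_{\xi,a} ,
\end{align*}
where an arbitrary admissible choice is made if a denominator is $0$.
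As $U(\last(h),a)$ is convex, it contains $\nu(h,a)$.
Furthermore,
\[
W(haq) \;=\; \sum_{\xi \in \Lambda(h)} p(\xi)\,\pi(\xi)(a)\,\alpha_{\xi,a}(q) \;=\; W(h) \cdot \sigma(h)(a) \cdot \nu(h,a)(q) .
\]
By induction, $W(h)$ is the probability of $h$ under $\Pr^{\sigma,\nu}_s$, as required.
Under the additional hypotheses, $\pi(\xi) = \sigma'(h)$ and $\alpha_{\xi,a} = \nu_\tau(h,a)$ for all $\xi \in \Lambda(h)$, and so the averages have these values too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:game}.]
The strategies $\pi^*$ and $\tau^*$ exist by (F1).
As Player~1 owns exactly the states of $S$, we can regard $\pi^*$ as a positional scheduler $\sigma^*$ with $\hat\sigma^* = \pi^*$.
For any nature $\nu$, Lemma~\ref{lem:togame} gives $\tau$ such that
$\E^{\sigma^*,\nu}_s[f] = \E^{\pi^*,\tau}_s[f] \geq \Val_{\G[\M]}(s)$.
For any scheduler $\sigma$, Lemma~\ref{lem:fromgame} gives
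$\E^{\sigma,\nu^*}_s[f] = \E^{\hat\sigma,\tau^*}_s[f] \leq \Val_{\G[\M]}(s)$.
These two inequalities imply both claims.
\end{proof}

The two lemmata also apply to cooperative nondeterminism.
If all of the states of $\G[\M]$ are given to one player, then we obtain an MDP of polynomial size whose projected measures on paths are exactly the measures $\Pr^{\sigma,\nu}_s$.
In particular, this MDP can take the place of the exponential-size MDP that is associated with an interval Markov chain in~\cite{SVA06}, as far as the distribution of paths is concerned.

\subsection{Reduction from Simple Stochastic Games.}
A choice of Player~2 can be expressed by two intervals $[0,1]$, so SSGs are a special case of IMDPs.
The following lemma shows that the problem is no easier when nature has very little freedom.

\begin{lem}\label{lem:hard}
Fix a rational $\delta \in (0,\frac12)$ and one of the four kinds of objective.
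Computing the values of SSGs reduces in polynomial time to computing the values of IMDPs in which each interval is either a singleton or $[\frac12-\delta,\frac12+\delta]$.
\end{lem}
\begin{proof}
Let $\G$ be an SSG with $n$ states, and let $\eta = 4^{-2n}/8$.
Distinct fractions with denominator at most $4^n$ differ by at least $8\eta$.
By (F3), it therefore suffices to approximate the values within $2\eta$, after which they can be recovered using continued fractions.

Let $k \geq 3$.
We obtain an IMDP $\M$ by replacing each state $v$ in which Player~2 chooses between successors $v'$ and $v''$ by a line of states $v_{-k+1},\ldots,v_{k-1}$, where $v_0 = v$.
Writing $v_{-k} = v'$ and $v_k = v''$, the only action of $v_i$ leads to each of $v_{i-1}$ and $v_{i+1}$ with interval $[\frac12-\delta,\frac12+\delta]$.
All other states keep their actions.
A line is left with probability $1$ under every nature.
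If nature always favours the same direction as much as it can, then, by the gambler's ruin formula, the line is left at the opposite end with probability
$\varepsilon = 1/(1+\theta^k)$, where $\theta = \frac{1+2\delta}{1-2\delta}$.
Choose $k = O(n)$ such that $\varepsilon n 2^n \leq \eta$.

Consider first the objective of reaching $\goal$.
Let $\sigma^*$ and $\nu^*$ satisfy~\eqref{eq:saddle} in $\M$, and let $\pi^*$ and $\tau^*$ be optimal positional strategies of $\G$.
When observed only at the states of $\G$ (and ignoring returns to the centre of a line before it is left),
$\M$ under $\pi^*$ and $\nu^*$ behaves as $\G$ under $\pi^*$ and some randomised strategy of Player~2.
Hence $\Val_\M \geq \Val_\G$.
Now let $\nu$ favour, in each line, the successor chosen by $\tau^*$.
Observed in the same way, $\M$ under $\sigma^*$ and $\nu$ is a Markov chain whose rows differ by at most $\varepsilon$ in total variation from those of $\G$ under $\sigma^*$ and $\tau^*$.
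From every state, the latter chain is absorbed within $n$ steps with probability at least $2^{-n}$, so its expected absorption time is at most $n2^n$.
We can thus couple the two chains so that they differ with probability at most $\varepsilon n 2^n$.
Hence $\Val_\M \leq \Val_\G + \eta$.

As $\goal$ is absorbing, this reachability objective is also a parity objective and a mean-payoff objective.
For discounted payoff, give reward $1$ to the action of $\goal$ and reward $0$ to all others.
Let $\M$ have $n'$ states.
Under any positional scheduler and static nature, $\M$ is an absorbing Markov chain whose non-zero probabilities are at least $\frac12-\delta$.
Its absorption time $T$ therefore has expectation at most $E = n'(\frac12-\delta)^{-n'}$.
The discounted payoff multiplied by $1-\gamma$ is $\gamma^T$ on the paths that reach $\goal$, and is $0$ on the others; moreover $1-\gamma^T \leq (1-\gamma)T$.
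Let $\gamma = 1 - \eta/E$, which has polynomially many bits.
Then the expectation of the scaled discounted payoff is within $\eta$ of the probability of reaching $\goal$.
By~\eqref{eq:saddle}, for both objectives the value is the maximum over positional schedulers of the minimum over static natures.
The scaled discounted value is therefore within $2\eta$ of $\Val_\G$.
\end{proof}

\begin{thm}\label{thm:main}
For each of the reachability, parity, mean-payoff and discounted objectives, solving IMDPs is polynomial-time Turing equivalent to computing the values of simple stochastic games.
For each fixed $d$, the same holds for RMDPs whose uncertainty sets are given by budgeted distributions of dimension at most $d$.
\end{thm}

One direction is Lemma~\ref{lem:hard}.
For the other, we reduce discounted payoff to reachability as in Section~\ref{sec:models}, construct $\G[\M]$ using Proposition~\ref{prop:selector}, solve it using (F2), and apply Proposition~\ref{prop:game}.
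The nature $\nu^*$ is obtained by one backward pass through each selector.

The preprint~\cite{Ope26} gives a deterministic algorithm that, for a stochastic game with integer rewards and of binary length $L$,
finds the states whose mean-payoff value is non-negative using $2^{O((\log(L+2))^2)}$ bit operations.
Giving rewards $1-\lambda$ and $-\lambda$ (scaled to integers) to $\goal$ and $\fail$ turns this into a comparison of the values of an SSG with $\lambda$.
By (F3), linearly many comparisons determine a value.
We obtain the following corollary, which is the only result of this paper that depends on~\cite{Ope26}.

\begin{cor}\label{cor:quasi}
The problems of Theorem~\ref{thm:main} can be solved deterministically in time $2^{O(\log^2 L)}$ on inputs of length $L$.
\end{cor}

\section{A Lower Bound for General Polytopes}\label{sec:lower}
In this section, we show that the bound on the dimension in Proposition~\ref{prop:selector} cannot be removed, even if selectors are allowed to have cycles and two players.
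Consider a stochastic game with an initial state, in which the elements of $Q$ are absorbing states.
We say that the game \emph{represents} a polytope $U \subseteq \Dist(Q)$ if, for each $Z \subseteq Q$,
the value of the initial state for the objective of reaching $Z$ is $\min_{\alpha \in U} \alpha(Z)$.
A selector $\Sel$ that is owned by Player~2 represents $\Exit(\Sel)$.
By the \emph{size} of a game we mean here the number of triples of a state, an action and a successor of positive probability.

Let $Q_n = \{1,\ldots,n\}^2$, and let $U_n \subseteq \Dist(Q_n)$ be the set of distributions in which every row and every column has probability $\frac{1}{n}$.
This is a budgeted distribution of dimension $n$ with costs in $\{0,1\}$: the rows are the sources, and there is one budget for each column.

\begin{thm}\label{thm:lower}
Every stochastic game that represents $U_n$ has size $n^{\Omega(\log n)}$.
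\end{thm}
\begin{proof}
Let the game have size $e$, and hence at most $e$ states.
Given $Z \subseteq Q_n$, let the Boolean variable $y_q$ be true if $q \notin Z$.
We define Boolean values $X_k(v)$ for all states $v$ and $k \geq 0$.
For $q \in Q_n$, let $X_k(q) = y_q$ for all $k$.
For any other state $v$, let $X_0(v)$ be true, and let
\[
X_{k+1}(v) = \bigwedge_{a} \bigwedge_{v'} X_k(v') \mbox{ if Player~1 owns } v ,
\qquad
X_{k+1}(v) = \bigvee_{a} \bigwedge_{v'} X_k(v') \mbox{ otherwise,}
\]
where $a$ ranges over the actions of $v$, and $v'$ over the successors of $v$ under $a$.
The sequence $(X_k)$ is non-increasing, so $X_{e+1} = X_e$.
If $X_e(v)$ is true, then Player~2 can keep the play forever among the states at which $X_e$ is true, and $v$ has value $0$.
If $X_k(v)$ is false, then, by induction on $k$, Player~1 can reach $Z$ from $v$ with probability at least $p^k$, where $p$ is the least positive transition probability.
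Hence the initial state $v_0$ has value $0$ if and only if $X_e(v_0)$ is true.

On the other hand, by the Birkhoff--von Neumann theorem, $\min_{\alpha \in U_n} \alpha(Z) = 0$ if and only if the bipartite graph with edge set $Q_n \setminus Z$ has a perfect matching.
The equations for $X_e(v_0)$ therefore form a monotone Boolean circuit, with $O(e^2)$ gates of fan-in two, for the bipartite perfect matching function.
Razborov~\cite{Raz85} showed that such circuits have size $n^{\Omega(\log n)}$.
\end{proof}

\section{Conclusion}
We have shown that the choice of a distribution from a family of intervals can be simulated exactly by an acyclic MDP of polynomial size.
As a result, IMDPs with competitive nondeterminism have the same complexity as simple stochastic games, up to polynomial-time reductions:
either both can be solved in polynomial time, or neither can.
The technique relies on the constraints between the choices being few, and on their coefficients being small, so that a short carry is all that must be remembered from one coin to the next.

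Future work could address the restrictions that remain, which we consider in turn.
The first is that costs are written in unary.
With binary costs, as for a Wasserstein ball over an arbitrary rational metric, the bound of Lemma~\ref{lem:nodes} becomes exponential, and we do not know whether small selectors exist.

The second is the bound on the dimension.
Theorem~\ref{thm:lower} rules out reductions that replace each uncertainty set by an exactly equivalent game of polynomial size.
It does not rule out approximate replacements, or reductions that treat the RMDP as a whole.
Whether RMDPs with uncertainty sets given by arbitrary linear inequalities reduce to simple stochastic games is therefore left open.

Finally, we have considered a single objective.
In $\G[\M]$, Player~1 observes the moves made inside the selectors, which a scheduler of $\M$ does not.
This information is of no use when there are optimal positional strategies.
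It may be of use when several objectives must be guaranteed at once, as in~\cite{HHH17}, and we do not claim that the translation preserves such properties in the competitive case.

\begin{thebibliography}{MWW25}

\bibitem[ACG+26]{ACG26}
A.~Asadi, K.~Chatterjee, E.~Goharshady, M.~Karrabi, A.~Montaseri, and C.~Pagano.
\newblock Strongly polynomial time complexity of policy iteration for $L_\infty$ robust MDPs.
\newblock arXiv preprint, 2026.

\bibitem[AM09]{AM09}
D.~Andersson and P.~B. Miltersen.
\newblock The complexity of solving stochastic games on graphs.
\newblock In {\em Proc. ISAAC 2009}, volume 5878 of {\em LNCS}, pages 112--121. Springer, 2009.

\bibitem[ANO+12]{ANO12}
I.~Ab{\'\i}o, R.~Nieuwenhuis, A.~Oliveras, E.~Rodr{\'\i}guez-Carbonell, and V.~Mayer-Eichberger.
\newblock A new look at BDDs for pseudo-Boolean constraints.
\newblock {\em Journal of Artificial Intelligence Research}, 45:443--480, 2012.

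\bibitem[Bie87]{Bie87}
K.-J. Bierth.
\newblock An expected average reward criterion.
\newblock {\em Stochastic Processes and their Applications}, 26:123--140, 1987.

\bibitem[BW06]{BW06}
A.~Beimel and E.~Weinreb.
\newblock Monotone circuits for monotone weighted threshold functions.
\newblock {\em Information Processing Letters}, 97(1):12--18, 2006.

\bibitem[CGK+24]{CGK24}
K.~Chatterjee, E.~K. Goharshady, M.~Karrabi, P.~Novotn{\'y}, and D.~{\v{Z}}ikeli{\'c}.
\newblock Solving long-run average reward robust MDPs via stochastic games.
\newblock In {\em Proc. IJCAI 2024}, 2024.

\bibitem[CHK13]{CHK13}
T.~Chen, T.~Han, and M.~Kwiatkowska.
\newblock On the complexity of model checking interval-valued discrete time Markov chains.
\newblock {\em Information Processing Letters}, 113(7):210--216, 2013.

\bibitem[CJH04]{CJH04}
K.~Chatterjee, M.~Jurdzi{\'n}ski, and T.~A. Henzinger.
\newblock Quantitative stochastic parity games.
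\newblock In {\em Proc. SODA 2004}, pages 121--130. SIAM, 2004.

\bibitem[CK15]{CK15}
S.~Chakraborty and J.-P. Katoen.
\newblock Model checking of open interval Markov chains.
\newblock In {\em Proc. ASMTA 2015}, volume 9081 of {\em LNCS}, pages 30--42. Springer, 2015.

\bibitem[Con92]{Con92}
A.~Condon.
\newblock The complexity of stochastic games.
\newblock {\em Information and Computation}, 96(2):203--224, 1992.

\bibitem[CSH08]{CSH08}
K.~Chatterjee, K.~Sen, and T.~A. Henzinger.
\newblock Model-checking $\omega$-regular properties of interval Markov chains.
\newblock In {\em Proc. FOSSACS 2008}, volume 4962 of {\em LNCS}, pages 302--317. Springer, 2008.

\bibitem[GLD00]{GLD00}
R.~Givan, S.~M. Leach, and T.~L. Dean.
\newblock Bounded-parameter Markov decision processes.
\newblock {\em Artificial Intelligence}, 122(1--2):71--109, 2000.

\bibitem[HHH+17]{HHH17}
E.~M. Hahn, V.~Hashemi, H.~Hermanns, M.~Lahijanian, and A.~Turrini.
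\newblock Multi-objective robust strategy synthesis for interval Markov decision processes.
\newblock arXiv:1706.06875, 2017.

\bibitem[HM18]{HM18}
S.~Haddad and B.~Monmege.
\newblock Interval iteration algorithm for MDPs and IMDPs.
\newblock {\em Theoretical Computer Science}, 735:111--131, 2018.

\bibitem[Iye05]{Iye05}
G.~N. Iyengar.
\newblock Robust dynamic programming.
\newblock {\em Mathematics of Operations Research}, 30(2):257--280, 2005.

\bibitem[JL91]{JL91}
B.~Jonsson and K.~G. Larsen.
\newblock Specification and refinement of probabilistic processes.
\newblock In {\em Proc. LICS 1991}, pages 266--277. IEEE Computer Society, 1991.

\bibitem[LH90]{LH90}
L.~L. Larmore and D.~S. Hirschberg.
\newblock A fast algorithm for optimal length-limited Huffman codes.
\newblock {\em Journal of the ACM}, 37(3):464--473, 1990.

\bibitem[LL69]{LL69}
T.~M. Liggett and S.~A. Lippman.
\newblock Stochastic games with perfect information and time average payoff.
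\newblock {\em SIAM Review}, 11(4):604--607, 1969.

\bibitem[LRZK26]{LRZK26}
D.~Latha, D.~Reji, D.~{\v{Z}}ikeli{\'c}, and S.~Krishna.
\newblock Reward objectives for robust (PO)MDPs: A law-preserving equivalence with (partially observable) games.
\newblock arXiv:2610.26568, 2026.

\bibitem[MRC90]{MRC90}
R.~K. Martin, R.~L. Rardin, and B.~A. Campbell.
\newblock Polyhedral characterization of discrete dynamic programming.
\newblock {\em Operations Research}, 38(1):127--138, 1990.

\bibitem[MWW25]{MWW25}
T.~Meggendorfer, M.~Weininger, and P.~Wienh{\"o}ft.
\newblock Solving robust Markov decision processes: Generic, reliable, efficient.
\newblock In {\em Proc. AAAI 2025}, 2025.

\bibitem[NE05]{NE05}
A.~Nilim and L.~El~Ghaoui.
\newblock Robust control of Markov decision processes with uncertain transition matrices.
\newblock {\em Operations Research}, 53(5):780--798, 2005.

\bibitem[Ope26]{Ope26}
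OpenAI.
\newblock Turn-based stochastic mean-payoff games in deterministic quasipolynomial time.
\newblock Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem[PLSS13]{PLSS13}
A.~Puggelli, W.~Li, A.~L. Sangiovanni-Vincentelli, and S.~A. Seshia.
\newblock Polynomial-time verification of PCTL properties of MDPs with convex uncertainties.
\newblock In {\em Proc. CAV 2013}, volume 8044 of {\em LNCS}, pages 527--542. Springer, 2013.

\bibitem[Raz85]{Raz85}
A.~A. Razborov.
\newblock Lower bounds on monotone complexity of the logical permanent.
\newblock {\em Mathematical Notes}, 37(6):485--493, 1985.

\bibitem[Spr21]{Spr21}
J.~Sproston.
\newblock Probabilistic timed automata with one clock and initialised clock-dependent probabilities.
\newblock {\em Logical Methods in Computer Science}, 17(4), article~6, 2021.

\bibitem[SVA06]{SVA06}
K.~Sen, M.~Viswanathan, and G.~Agha.
\newblock Model-checking Markov chains in the presence of uncertainties.
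\newblock In {\em Proc. TACAS 2006}, volume 3920 of {\em LNCS}, pages 394--410. Springer, 2006.

\end{thebibliography}

\end{document}
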